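\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization*}{Organization}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title[The cube is not a Gaussian pyramid]{A short proof that the infinite-dimensional cube is not a Gaussian pyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pyramid, Gaussian space, infinite product, Poincar\'e inequality}

\begin{document}

\begin{abstract}
Esaki, Kazukawa and Mitsuishi proved that the infinite-dimensional cube and the infinite-dimensional Gaussian space are different pyramids, whatever their scales. We give a short proof from the definitions, using neither isoperimetry nor invariants of pyramids. It rests on the fact that the first eigenfunction of an interval is bounded, while a non-constant affine function on a Gaussian space is not.
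\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Gromov's pyramids (\cite{G}, \cite{S}) give limits to sequences of metric measure spaces of unbounded dimension. In particular, the $\ell_2$-powers $X^n$ of a space $X$ converge to a pyramid $X^\infty$. Starting from the real line with the centered Gaussian measure of variance $\sigma^2$, we obtain the Gaussian pyramid $\Gamma^\infty_{\sigma^2}$. Starting from the interval $rI=[0,r]$ with the uniform measure, we obtain the cube $rI^\infty$.

Esaki, Kazukawa and Mitsuishi (\cite{EKM}) showed that these two pyramids never coincide. They develop a theory of lower semicontinuous invariants of pyramids and compare two invariants, $\sqrt V$ and $F$, which agree on $\Gamma^\infty_{\sigma^2}$ and satisfy
\[
\sqrt{V(rI^\infty)}\le \frac r\pi<\frac{r}{\sqrt{2\pi}}=F(rI^\infty).
\]
The bound on $V$ comes from tensorizing the Poincar\'e inequality. The value of $F$ is the deeper input. It is deduced from the exact observable diameter of $\Gamma^\infty_{\sigma^2}$, due to Ozawa and Shioya (\cite{OS}), which depends on a sharp isoperimetric inequality and on their limit formula for pyramids. We know of no other proof in the literature, and so we ask:

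\begin{question}\label{question}
Can the cube be distinguished from the Gaussian pyramid directly from the definitions, without isoperimetry?
\end{question}

We answer Question \ref{question} affirmatively by giving such a proof of the following theorem. Its first assertion is \cite[Theorem 0.5]{EKM}.

\begin{theorem}\label{thm:main}
For all $\sigma,r>0$, we have $\Gamma^\infty_{\sigma^2}\ne rI^\infty$. More precisely:
\begin{enumerate}
\item If $\sigma>r/\pi$, then $\Gamma^1_{\sigma^2}$ belongs to $\Gamma^\infty_{\sigma^2}$ but not to $rI^\infty$.
\item If $\sigma\le r/\pi$, then $rI$ belongs to $rI^\infty$ but not to $\Gamma^\infty_{\sigma^2}$.
\end{enumerate}
\end{theorem}

Statement (1) is the variance bound of \cite{EKM}, which we prove directly. The new part is the proof of (2). If $rI$ belonged to $\Gamma^\infty_{\sigma^2}$, we could pull the eigenfunction $\cos(\pi t/r)$ back to Gaussian spaces. The resulting functions would almost attain equality in the Gaussian Poincar\'e inequality, and would therefore be almost affine. This is impossible, because they take values in $[-1,1]$ and their variances tend to $1/2$.

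The estimates for (1) and (2) both come from one application of Bessel's inequality. Beyond basic measure theory, we use only Rademacher's theorem and the fact that the cosines and the Hermite polynomials are orthogonal bases.

\begin{remark}
The near-linearity of almost extremal functions for the Gaussian Poincar\'e inequality is well known; see, for example, \cite[Section 4.1]{MN}. De Philippis and Figalli (\cite{DF}) combined it with pulling back by a $1$-Lipschitz map in their study of log-concave measures.

For pyramids, the closest work is that of Shioya and Yokota (\cite{SY}), who exclude the half-normal line from the $U(1)$-quotient of the Gaussian pyramid. They use a spectral gap to approximate centered squares of Lipschitz functions by quadratic forms, and then compare third moments. Our proof of (2) applies the same principle to the cube, in degree one. Since the cosine is bounded, we do not need their uniform moment estimates, which they derive from Gaussian isoperimetry.
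\end{remark}

\begin{organization*}
Section \ref{sec:prelim} fixes the definitions and turns membership in $X^\infty$ into a statement about Lipschitz functions. Section \ref{sec:PI} proves the two Poincar\'e inequalities. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.
\end{organization*}

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{S} and \cite{EKM}.

\subsection{Metric measure spaces and the box distance}
A \emph{pm-space} $X=(X,d_X,m_X)$ is a complete separable metric space with a Borel probability measure. We identify two pm-spaces if there is a measure-preserving isometry between the supports of their measures. For a function $f$ on $X$, we call $f_\#m_X$ the \emph{law} of $f$, and write
\[
E(f)=\int_X f\,dm_X,\qquad V(f)=E(f^2)-E(f)^2 .
\]

Let $\mathcal L^1$ be the Lebesgue measure on $[0,1]$. A Borel map $a:[0,1]\to X$ with $a_\#\mathcal L^1=m_X$ is called a \emph{parameter} of $X$. The \emph{box distance} $\square(X,Y)$ is the infimum of those $\epsilon>0$ for which there are parameters $a$ of $X$ and $b$ of $Y$, and a Borel set $I_0\subset[0,1]$ with $\mathcal L^1(I_0)\ge1-\epsilon$, such that
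\[
|d_X(a(s),a(t))-d_Y(b(s),b(t))|\le\epsilon\qquad(s,t\in I_0).
\]

\subsection{Infinite products}
We write $Y\prec X$ if there is a $1$-Lipschitz map $p:X\to Y$ with $p_\#m_X=m_Y$. Let $X^n$ be the $n$-fold product of $X$, with the $\ell_2$-product metric and the product measure. The pyramid $X^\infty$ is the set
\[
X^\infty:=\overline{\{\,Y\mid Y\prec X^n\text{ for some }n\ge1\,\}},
\]
where the closure is taken in the box distance. In particular, $X\in X^\infty$.

Let $\gamma^n_{\sigma^2}$ be the centered Gaussian measure on $\mathbb R^n$ with covariance $\sigma^2\mathrm{Id}$, and let $|\cdot|$ be the Euclidean norm. The spaces
\[
\Gamma^n_{\sigma^2}:=(\mathbb R^n,|\cdot|,\gamma^n_{\sigma^2}),\qquad
rI^n:=([0,r]^n,|\cdot|,r^{-n}dx)
\]
are the powers of $\Gamma^1_{\sigma^2}$ and of $rI:=rI^1$. We set $\Gamma^\infty_{\sigma^2}:=(\Gamma^1_{\sigma^2})^\infty$ and $rI^\infty:=(rI)^\infty$.

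We need only one property of $X^\infty$. It is a standard consequence of the McShane--Whitney formula (cf.\ \cite{S}), and we include the proof.

\begin{lemma}\label{lem:law}
If $(\mathbb R,|\cdot|,\mu)\in X^\infty$, then there are integers $n_j\ge 1$ and $1$-Lipschitz functions $f_j:X^{n_j}\to\mathbb R$ whose laws converge weakly to $\mu$.
\end{lemma}

\begin{proof}
Let $0<\epsilon<1$. Choose $Y\prec X^n$ with $\square(Y,(\mathbb R,|\cdot|,\mu))<\epsilon$. Take $p:X^n\to Y$, $a:[0,1]\to Y$, $b:[0,1]\to\mathbb R$ and $I_0$ as in the definitions above, and put
\[
h(y):=\inf_{t\in I_0}\{b(t)+d_Y(y,a(t))\}\qquad(y\in Y).
\]
For $s,t\in I_0$ we have $b(t)+d_Y(a(s),a(t))\ge b(s)-\epsilon$. Together with the choice $t=s$, this gives
\[
b-\epsilon\le h\circ a\le b\quad\text{on }I_0 .
\]
Thus $h$ is an infimum of $1$-Lipschitz functions and is finite at some point, so it is real-valued and $1$-Lipschitz. The $1$-Lipschitz function $f:=h\circ p$ has the same law as $h\circ a$, while $b$ has law $\mu$. Hence every bounded Lipschitz $\varphi:\mathbb R\to\mathbb R$ satisfies
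\[
\Bigl|E(\varphi\circ f)-\int\varphi\,d\mu\Bigr|
\le\int_0^1|\varphi\circ h\circ a-\varphi\circ b|\,d\mathcal L^1
\le(\Lip(\varphi)+2\sup|\varphi|)\,\epsilon .
\]
Letting $\epsilon\to0$ along a sequence proves the lemma.
\end{proof}

\section{Poincar\'e inequalities}\label{sec:PI}

Both inequalities below are classical, as is their proof by orthogonal expansion (see \cite{C} for the Gaussian case). In the second one we keep a remainder term.

\begin{lemma}\label{lem:PI}
Let $n\ge1$ and $\sigma,r>0$.
\begin{enumerate}
\item Every Lipschitz function $f$ on $rI^n$ satisfies
\[
V(f)\le(r/\pi)^2E(|\nabla f|^2).
\]
\item For every Lipschitz function $f$ on $\Gamma^n_{\sigma^2}$, there is an affine function $\ell$ on $\mathbb R^n$ such that
\[
V(f)+E((f-\ell)^2)\le\sigma^2E(|\nabla f|^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After a dilation, we may assume that $r=\pi$ in (1) and $\sigma=1$ in (2). Let $\{e_k\}_{k\in\mathbb Z_{\ge0}^n}$ be the orthonormal basis of $L^2$ obtained by normalizing
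\[
\prod_{i=1}^n\cos(k_ix_i)\ \text{ in (1)},\qquad
\prod_{i=1}^nH_{k_i}(x_i)\ \text{ in (2)}.
\]
Here $H_m$ is the monic Hermite polynomial of degree $m$, which satisfies $H_m''(t)-tH_m'(t)=-mH_m(t)$. Put $\lambda_k=\sum_ik_i^2$ in (1) and $\lambda_k=\sum_ik_i$ in (2). In both cases $e_0=1$, and $\lambda_k$ is a positive integer for $k\ne0$.

If $u$ is $f$ or one of the basis functions, integration by parts in each variable gives
\[
E(\langle\nabla u,\nabla e_k\rangle)=\lambda_kE(ue_k).
\]
There are no boundary terms: in (1), $\partial_ie_k$ vanishes when $x_i\in\{0,\pi\}$, and in (2), $u\,\partial_ie_k$ grows at most polynomially. Therefore the vector fields $\nabla e_k/\sqrt{\lambda_k}$, $k\neq0$, are orthonormal, and the coefficients of $\nabla f$ with respect to them are $\sqrt{\lambda_k}\,c_k$, where $c_k:=E(fe_k)$. Bessel's inequality yields
\[
E(|\nabla f|^2)\ge\sum_k\lambda_kc_k^2\ge\sum_{\lambda_k\ge1}c_k^2+\sum_{\lambda_k\ge2}c_k^2 .
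\]
By Parseval's identity, the last two sums equal $V(f)$ and $E((f-\ell)^2)$, where $\ell:=\sum_{\lambda_k\le1}c_ke_k$. This proves (1). In (2), the $e_k$ with $\lambda_k\le1$ are $1,x_1,\dots,x_n$, so $\ell$ is affine.
\end{proof}

\section{Distinguishing the cube from the Gaussian pyramid}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $X\in X^\infty$, only the two exclusions need proof.

(1) Suppose that $\Gamma^1_{\sigma^2}\in rI^\infty$. Lemma \ref{lem:law} gives $1$-Lipschitz functions $f_j$ on $rI^{n_j}$ whose laws $\mu_j$ converge weakly to $\gamma^1_{\sigma^2}$. By Lemma \ref{lem:PI}(1), for every $R>0$,
\[
\frac12\iint\min\{(s-t)^2,R\}\,d\mu_j(s)\,d\mu_j(t)\le V(f_j)\le\frac{r^2}{\pi^2}.
\]
Letting $j\to\infty$ and then $R\to\infty$, we obtain $\sigma\le r/\pi$.

(2) Suppose that $\sigma\le r/\pi$ and $rI\in\Gamma^\infty_{\sigma^2}$. Lemma \ref{lem:law} gives $1$-Lipschitz functions $f_j$ on $\Gamma^{n_j}_{\sigma^2}$ whose laws converge weakly to the uniform measure on $[0,r]$. The functions $g_j:=\cos(\pi f_j/r)$ then satisfy
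\[
E(g_j)\to0,\qquad E(g_j^2)\to\tfrac12,\qquad
\sigma^2|\nabla g_j|^2\le\sin^2(\pi f_j/r)=1-g_j^2\ \text{ a.e.}
\]
By Lemma \ref{lem:PI}(2), there are affine functions $\ell_j$ with
\begin{equation}\label{eq:affine}
E((g_j-\ell_j)^2)\le1-E(g_j^2)-V(g_j)\longrightarrow0 .
\end{equation}
In particular, $E(\ell_j)\to0$ and $V(\ell_j)\to1/2$. Each $\ell_j$ is affine, so it has a Gaussian law. Since $g_j\le1$, we conclude that
\[
E((g_j-\ell_j)^2)\ge\gamma^{n_j}_{\sigma^2}(\{\ell_j\ge2\})\longrightarrow\gamma^1_{1/2}([2,\infty))>0 .
\]
This contradicts \eqref{eq:affine}.
\end{proof}

\begin{remark}
The isoperimetric argument of \cite{EKM} also determines the least $\sigma$ for which $rI^\infty\subset\Gamma^\infty_{\sigma^2}$, namely $r/\sqrt{2\pi}$. The proof above neither uses nor recovers this value.
\end{remark}

\end{document}
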